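\documentclass[runningheads]{llncs}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[ruled]{algorithm2e}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\profit}{\textnormal{profit}}
\newcommand{\cost}{\textnormal{cost}}
\newcommand{\Agent}{\textnormal{Agent}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\cL}[1]{c_{#1}^{\textnormal{life}}}
\newcommand{\cP}[1]{c_{#1}^{\textnormal{platform}}}

\begin{document}

\title{The Approximability of the Platform Design Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the platform design problem of Papadimitriou, Vodrahalli and Yannakakis, a Designer builds costly platforms at the states of an Agent's Markov chain, and the Agent adopts the ones that serve its long-run reward. For flower chains those authors gave an FPTAS under a discretization assumption and a bound on the costs, and they suspected that no FPTAS exists without discretization. We give an FPTAS that needs neither assumption. We then determine the approximability of the problem for every fixed number $k$ of Agents: unless P${}={}$NP, a polynomial-time algorithm with ratio $\rho$ exists if and only if $\rho>2^k-1$. No finite ratio is attainable, even for one Agent, if a competitor already offers one platform, or if one platform shortens the time spent at its state. Finally, we prove their conjecture on pure Nash equilibria among competing Designers: deciding existence is $\Sigma_2^p$-complete, already for two Designers and one Agent.
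\end{abstract}

\section{Introduction}

A firm that runs a suite of on-line platforms pays for each platform once, and earns from it in proportion to the time that users spend there. Users have a limited amount of time, so each platform takes revenue from the others. Users also choose for themselves, so an attractive new platform can lead them to abandon an old one. Papadimitriou, Vodrahalli and Yannakakis~\cite{PVY} captured these effects in the \emph{platform design problem} (PDP). They proved that the general problem cannot be approximated within any finite ratio, and they isolated a class of Markov chains, the \emph{flowers}, in which platforms behave as substitutes. All of their algorithms for the Designer require some of the input to lie on a grid of polynomial size. In this paper we find out what can be done in the flower case when the input is arbitrary.

\paragraph{Our Model and Results}
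We use the model of~\cite{PVY}, which is recalled in Section~\ref{sec:agent}. The main algorithmic result there~\cite[Theorem 3]{PVY} is an FPTAS for one Agent under two assumptions. First, the quantities $z_j$, which measure how much platform $j$ prolongs the Agent's stay at state $j$, must be polynomially bounded multiples of a common unit. Second, the costs must be within a polynomial factor of the best profit from a single platform. The authors suspected that the first assumption is necessary for an FPTAS.

We remove both assumptions (Theorem~\ref{thm:fptas}). The obstacle is that revenue and cost may nearly cancel, so that a small relative error in the revenue wipes out the profit. We show that in an optimal solution this danger comes only from the platform with the largest $z_j$. Once that platform is treated exactly, all the others can be rounded (Lemma~\ref{lem:key}).

For a fixed number $k$ of Agents, an exact algorithm is known when the Agents' utility parameters are discretized as well~\cite[Theorem 5]{PVY}. Without this it was known only that two Agents admit no FPTAS~\cite[Theorem 6]{PVY}, which left room for anything from a PTAS to a ratio growing with the number of states. We show that \emph{the threshold is exactly $2^k-1$}. Every larger ratio is achieved in polynomial time (Theorem~\ref{thm:upper}), and achieving $2^k-1$ itself is NP-hard (Theorem~\ref{thm:lower}). The number $2^k-1$ counts the possible audiences of a platform, that is, the nonempty sets of Agents. A Designer can always serve the best single audience almost optimally, while in our hard instances serving two at once requires solving Subset Sum.

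In the competitive setting, a single platform of a rival makes the Designer's problem inapproximable within any finite ratio. So does a single platform that shortens the Agent's stay (Theorem~\ref{thm:inapprox}). The same construction shows that the existence of a pure Nash equilibrium among Designers is $\Sigma_2^p$-complete (Theorem~\ref{thm:nash}), as conjectured in~\cite[Section 7]{PVY}.

\paragraph{Related Work}
The closest work is~\cite{PVY}, and we know of no later improvement of the results quoted above. From it we take the algebraic form of the problem, the closure of feasible sets under subsets, the bound on the profit by single platforms, and the idea of capping a subset sum with a platform that the Agent barely accepts. A different model of a principal who modifies an agent's Markov decision process is studied in~\cite{BMMT}.

If the Agent accepts everything it is offered, the flower PDP becomes assortment optimization with product costs under the multinomial logit model. Kunnumkal, Rusmevichientong and Topaloglu~\cite{KRT} gave a 2-approximation and a PTAS for that problem (see the account in~\cite{LLRS}). Theorem~\ref{thm:fptas} gives an FPTAS for it as a special case. The device of fixing the denominator to obtain a knapsack problem comes from this literature~\cite{KRT,FT}. D\'esir, Goyal and Zhang~\cite{DGZ} combine such guesses with rounding and dynamic programming for capacitated problems without product costs, where there is no cancellation. Rounding of this kind goes back to Ibarra and Kim~\cite{IK}. Existence of equilibria is $\Sigma_2^p$-complete for integer programming games~\cite{Car} and for knapsack games~\cite{DS}. Like~\cite{Car}, we reduce from a problem of Eggermont and Woeginger~\cite{EW}.

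\paragraph{Our Contributions}
These are an unconditional FPTAS for the flower PDP, matching upper and lower bounds for every fixed number of Agents, the inapproximability of the competitive and the signed variants, and the complexity of pure equilibria.

\section{Flower Case: The Model and the Agent's Problem}\label{sec:agent}

\begin{definition}[Flower PDP~\cite{PVY}]\label{def:pdp}
The Agent moves on the states $0,1,\dots,n$. From state $0$, which carries no reward, it goes to $j\in[n]$ with probability $p_j>0$. At $j$ it earns $\cL{j}$ per step, stays with probability $q_j\in(0,1)$, and otherwise returns to $0$. If it adopts the platform at $j$, these two numbers become $\cP{j}$ and $q_j+y_j$, where $0<y_j<1-q_j$.

The Designer offers platforms at a set $S\subseteq[n]$ and pays $\cost_j>0$ for each $j\in S$. The Agent adopts a subset of $S$ that maximizes its long-run average reward. For each adopted $j$, the Designer earns $d_j\ge0$ times the stationary probability of $j$. She wishes to maximize revenue minus cost. If there are $k$ Agents, each has its own parameters, including the $d_j$. All of them see the same offer $S$, the revenues are added, and the costs are paid once.
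\end{definition}

All data are rationals written in binary. The optimal profit $\OPT$ is nonnegative, since $S$ may be empty. An algorithm has \emph{ratio} $\rho$ if it always finds a set with profit at least $\OPT/\rho$. For a vector $x$ indexed by states we write $x(S)=\sum_{j\in S}x_j$. Put
\[
\lambda_j=\frac{p_j}{1-q_j},\qquad z_j=\frac{p_j}{1-q_j-y_j}-\lambda_j>0,\qquad a_j=d_j(\lambda_j+z_j)\ge 0,
\]
\[
A=\sum_j\lambda_j\cL{j},\qquad B=1+\sum_j\lambda_j,\qquad \phi(j)=\cP{j}+\frac{\lambda_j}{z_j}\bigl(\cP{j}-\cL{j}\bigr).
\]
The number $\phi(j)$ is the \emph{potential} of $j$. Suppose the Agent adopts the set $R$, and let $D(R)=B+z(R)$. By the balance equations, the stationary probability of $j$ is $(\lambda_j+z_j)/D(R)$ for $j\in R$ and $\lambda_j/D(R)$ for $j\in[n]\setminus R$. Hence, as in~\cite[Lemma 1]{PVY}, the Agent's utility and the Designer's revenue are
\begin{equation}\label{eq:normal}
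u(R)=\frac{A+\sum_{j\in R}z_j\phi(j)}{D(R)}\qquad\text{and}\qquad\frac{a(R)}{D(R)}.
\end{equation}

\subsection{The Agent's Response}
Let $u^*(S)=\max_{R\subseteq S}u(R)$, and define
\[
G(S,\theta)=A-B\theta+\sum_{j\in S}z_j\max\{\phi(j)-\theta,0\}.
\]

\begin{lemma}\label{lem:threshold}
$G(S,\theta)$ has the same sign as $u^*(S)-\theta$. A set $R\subseteq S$ is an optimal response to $S$ if and only if it contains every $j\in S$ with $\phi(j)>u^*(S)$ and no $j$ with $\phi(j)<u^*(S)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

Like the greedy algorithm of~\cite{PVY}, we let an indifferent Agent decline, so that its response is
\[
\Agent(S)=\{j\in S:\phi(j)>u^*(S)\}.
\]
The algorithms below work equally for the opposite convention, with weak inequalities in place of strict ones. The hardness proofs do not depend on how ties are broken.

Call $S$ \emph{feasible} if $\Agent(S)=S$. Let $J^\theta=\{j:\phi(j)\ge\theta\}$, and for $j\in J^\theta$ define the \emph{load} $w^\theta_j=z_j(\phi(j)-\theta)\ge0$. With several Agents, an extra subscript $i$ refers to Agent $i$, and
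\[
\profit(S)=\sum_{i=1}^k\frac{a_i(\Agent_i(S))}{D_i(\Agent_i(S))}-\cost(S).
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $j\in S'\subseteq S$ and $j\in\Agent(S)$, then $j\in\Agent(S')$. In particular, every subset of $\Agent(S)$ is feasible.
\item[(b)] If $S\subseteq J^\theta$ and $w^\theta(S)<B\theta-A$, then $S$ is feasible. Every nonempty feasible $S$ satisfies both conditions with $\theta=\min_{j\in S}\phi(j)$.
\item[(c)] For any number of Agents, $\profit(S)\le\sum_{j\in S}\profit(\{j\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

The next lemma lets us describe hard instances directly by the parameters in~\eqref{eq:normal}.

\begin{lemma}\label{lem:realize}
Given rationals $z_j>0$, $a_j\ge0$ and $\phi(j)$, one can construct in polynomial time a flower whose utility and revenue are given by~\eqref{eq:normal} with these values and with $A=0$, $B=1$.
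\end{lemma}
\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

\section{Flower Case: The Designer's Problem}\label{sec:designer}

We state the main lemma for a group of Agents, because it is used again in Section~\ref{sec:many}. For a nonempty $T\subseteq[k]$, call $S$ \emph{$T$-feasible} if it is feasible for every Agent in $T$. Define
\[
f_T(S)=\sum_{i\in T}\frac{a_i(S)}{D_i(S)}-\cost(S),\qquad V_T=\max\{f_T(S): S\text{ is $T$-feasible}\}.
\]
For one Agent $\OPT=V_{\{1\}}$, since by Lemma~\ref{lem:basic}(a) the Designer loses nothing by offering $\Agent(S)$ instead of $S$.

If the denominators are replaced by fixed estimates $\hat D_i$, then $f_T$ becomes linear. Estimates with small relative error are not enough, because the revenue can be exponentially larger than the profit. It is enough, however, that the error be small relative to the sum of all the $z_{ij}$ \emph{except the largest}.

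\begin{lemma}\label{lem:key}
Let $S$ be a nonempty $T$-feasible set with $f_T(S)=V_T$. For each $i\in T$, let $h_i$ maximize $z_{ij}$ over $j\in S$. If $\gamma\ge0$ and
\[
D_i(S)\le\hat D_i\le D_i(S)+\gamma\, z_i(S\setminus\{h_i\})\qquad\text{for all }i\in T,
\]
then $\sum_{i\in T}a_i(S)/\hat D_i-\cost(S)\ge(1-\gamma)V_T$.
\end{lemma}
\begin{proof}
Write $D_i=D_i(S)$. For $j\in S$ the set $S\setminus\{j\}$ is $T$-feasible, so $f_T(S)\ge f_T(S\setminus\{j\})$. Rearranging this inequality gives
\[
\sum_{i\in T}\frac{a_{ij}}{D_i}-\cost_j\;\ge\;\sum_{i\in T}a_i(S\setminus\{j\})\Bigl(\frac1{D_i-z_{ij}}-\frac1{D_i}\Bigr)\;\ge\;\sum_{i\in T}\frac{z_{ij}\,a_i(S\setminus\{j\})}{D_i^2}.
\]
Summed over $j\in S$, the left side is $V_T$. On the right we exchange the order of summation:
\[
\sum_{j\in S}z_{ij}\,a_i(S\setminus\{j\})=\sum_{l\in S}a_{il}\,z_i(S\setminus\{l\})\ge a_i(S)\,z_i(S\setminus\{h_i\}).
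\]
Therefore
\begin{equation}\label{eq:cross}
\sum_{i\in T}\frac{a_i(S)\,z_i(S\setminus\{h_i\})}{D_i^2}\le V_T.
\end{equation}
Now $1/D_i-1/\hat D_i\le(\hat D_i-D_i)/D_i^2\le\gamma\,z_i(S\setminus\{h_i\})/D_i^2$. By~\eqref{eq:cross}, replacing each $D_i$ by $\hat D_i$ lowers $f_T(S)$ by at most $\gamma V_T$.\qed
\end{proof}

Such estimates can be taken from a short list. For $\eta\in(0,1)$ let
\[
X=\{0\}\cup\bigl\{z_j(1+\eta)^\ell: j\in[n],\ 0\le\ell\le\lceil\log_{1+\eta}n\rceil\bigr\}.
\]
This set has $O(n\eta^{-1}\log n)$ elements. For nonempty $R$, the sum $z(R)$ lies between its largest term and $n$ times that term. Hence
\begin{equation}\label{eq:grid}
\text{for every $R\subseteq[n]$ there is an $x\in X$ with}\quad z(R)\le x\le(1+\eta)z(R).
\end{equation}

\subsection{An FPTAS without Assumptions}

Algorithm~\ref{alg:fptas} guesses four things about an optimal set: its profit up to a factor of two, its least potential $\theta$, its member $h$ with the largest $z_j$, and an estimate $x$ of the sum of its other $z_j$. What remains is a knapsack problem with two constraints. The constraint on the denominator tolerates rounding. The Agent's constraint does not, so the table stores loads exactly.

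\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{A flower PDP with one Agent, and $\eps\in(0,1)$.}
\KwOut{A set with profit at least $(1-\eps)\OPT$.}
$\eta:=1/\lceil4/\eps\rceil$ and $K:=\max_j\profit(\{j\})$\;
\lIf{$K\le0$}{\Return $\emptyset$}
Record a singleton with profit $K$\;
\For{$\Lambda\in\{2^\ell K:0\le\ell\le\log_2n\}$, $\theta\in\{\phi(j):j\in[n]\}$, $h\in[n]$, $x\in X\setminus\{0\}$}{
 $\hat D:=B+z_h+(1+\eta)x$\;
 $v_j:=a_j/\hat D-\cost_j$ and $\hat v_j:=\lfloor nv_j/(\eta\Lambda)\rfloor$ for all $j$\;
 $\hat z_j:=\lfloor nz_j/(\eta x)\rfloor$ for $j\ne h$, and $\hat z_h:=0$\;
 $J:=\{j\in J^\theta:v_j>0\}$\;
 For all integers $0\le\alpha\le n/\eta$ and $0\le\beta\le2n/\eta$, let $\textnormal{SET}[\alpha,\beta]$ be a set $S\subseteq J$ of least load $w^\theta(S)$ among those with $\hat z(S)=\alpha$ and $\hat v(S)=\beta$, if there are any\;
 Among the entries with load less than $B\theta-A$, if any, record one with the largest $\beta$\;
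}
\Return the recorded set with the largest profit\;
\caption{{\sc FPTAS for the Flower PDP}}\label{alg:fptas}
\end{algorithm}

\begin{lemma}\label{lem:sound}
In any iteration of Algorithm~\ref{alg:fptas}, if $S\subseteq J$ has $\hat z(S)\le n/\eta$ and $w^\theta(S)<B\theta-A$, then $\profit(S)\ge v(S)\ge(\eta\Lambda/n)\,\hat v(S)$.
\end{lemma}
\begin{proof}
The set $S$ is feasible by Lemma~\ref{lem:basic}(b). Also $z(S\setminus\{h\})\le(\eta x/n)(\hat z(S)+n)\le(1+\eta)x$, so $D(S)\le\hat D$. Thus $\profit(S)\ge a(S)/\hat D-\cost(S)=v(S)$. The second inequality holds because $\hat v$ is rounded down.\qed
\end{proof}

\begin{theorem}\label{thm:fptas}
Algorithm~\ref{alg:fptas} is an FPTAS for the flower PDP with one Agent, on all rational inputs. It uses $O(n^6\eps^{-3}\log^2n)$ arithmetic operations.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic}(c), $\OPT=0$ if $K\le0$, and $K\le\OPT\le nK$ otherwise. Assume $K>0$, and let $S^*$ be an optimal feasible set. If $|S^*|=1$, the first recorded set is optimal, so let $|S^*|\ge2$. Consider an iteration in which $\Lambda\le\OPT<2\Lambda$, $\theta=\min_{j\in S^*}\phi(j)$, the state $h$ maximizes $z_j$ over $S^*$, and $x$ satisfies~\eqref{eq:grid} for $R=S^*\setminus\{h\}$. Then
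\[
0\le\hat D-D(S^*)=(1+\eta)x-z(R)\le\bigl((1+\eta)^2-1\bigr)z(R)\le3\eta\,z(R).
\]
Lemma~\ref{lem:key} gives $v(S^*)\ge(1-3\eta)\OPT$.

Let $S'=S^*\cap J$. Since $S^*\subseteq J^\theta$, only states with $v_j\le0$ were removed, so $v(S')\ge v(S^*)$. We have $\hat z(S')\le nz(R)/(\eta x)\le n/\eta$, and $w^\theta(S')\le w^\theta(S^*)<B\theta-A$ by Lemma~\ref{lem:basic}(b). Lemma~\ref{lem:sound} then gives $(\eta\Lambda/n)\hat v(S')\le\OPT<2\Lambda$, so $\hat v(S')<2n/\eta$. Thus the entry $\textnormal{SET}[\hat z(S'),\hat v(S')]$ exists, and its load is less than $B\theta-A$. The set $S$ recorded in this iteration therefore has $\hat v(S)\ge\hat v(S')$. By Lemma~\ref{lem:sound},
\[
\profit(S)\ge\frac{\eta\Lambda}{n}\hat v(S')\ge v(S')-\eta\Lambda\ge(1-4\eta)\OPT\ge(1-\eps)\OPT.
\]

There are $O(n^3\eps^{-1}\log^2n)$ iterations. In each, the table is filled by the usual knapsack recursion, which takes the states of $J$ one at a time and keeps the least load and a back pointer in each cell. Indices beyond the table can be discarded, since $\hat z_j,\hat v_j\ge0$ on $J$. This takes $O(n^3\eps^{-2})$ operations. All numbers have bit length polynomial in the input size and $1/\eps$.\qed
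\end{proof}

An exact polynomial algorithm would imply P${}={}$NP, by~\cite[Theorem 4]{PVY} or by the case $k=1$ of Theorem~\ref{thm:lower} below.

\section{The Threshold for Many Agents}\label{sec:many}

\subsection{An Algorithm with Ratio $2^k-1+\eps$}

We sort the platforms of a solution according to which Agents adopt them.

\begin{lemma}\label{lem:split}
$\OPT\le\sum_{\emptyset\ne T\subseteq[k]}V_T$. Moreover, $\profit(S)\ge f_T(S)$ for every $T$-feasible set $S$.
\end{lemma}
\begin{proof}
Let $S^*$ be optimal, let $R_i=\Agent_i(S^*)$, and let $S_T$ consist of the $j\in S^*$ with $\{i:j\in R_i\}=T$. For $i\in T$ we have $S_T\subseteq R_i$. So $S_T$ is $T$-feasible by Lemma~\ref{lem:basic}(a), and $D_i(S_T)\le D_i(R_i)$. Hence
\[
\OPT\le\sum_{T\ne\emptyset}\Bigl(\sum_{i\in T}\frac{a_i(S_T)}{D_i(R_i)}-\cost(S_T)\Bigr)\le\sum_{T\ne\emptyset}f_T(S_T)\le\sum_{T\ne\emptyset}V_T.
\]
The second claim holds because the Agents outside $T$ bring nonnegative revenue.\qed
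\end{proof}

To approximate $V_T$ we use the following result of Frieze and Clarke~\cite{FC}. Fix $\eta>0$ and the number of rows of $W$. Then the knapsack problem $\max\{v\cdot\xi: W\xi\le b,\ \xi\in\{0,1\}^n\}$, with nonnegative integer data, can be solved within a factor $1-\eta$ in polynomial time. Rational data and strict inequalities reduce to this form: clear denominators and subtract $1$ from the right side of each strict inequality. Let $X_i$ be the set $X$ of Section~\ref{sec:designer} for Agent $i$.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{A flower PDP with $k$ Agents, and $\eta\in(0,1)$.}
\KwOut{A set with profit at least $(1-\eta)^2\,\OPT/(2^k-1)$.}
Record $\emptyset$\;
\For{each nonempty $T\subseteq[k]$}{
\For{each choice, for all $i\in T$, of $h_i\in[n]$, $x_i\in X_i$ and $\theta_i\in\{\phi_i(j):j\in[n]\}$ with $B_i\theta_i>A_i$}{
 $\hat D_i:=B_i+z_{ih_i}+x_i$ for $i\in T$\;
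 $v_j:=\sum_{i\in T}a_{ij}/\hat D_i-\cost_j$ for all $j$\;
 $J:=\{j\in\bigcap_{i\in T}J_i^{\theta_i}:v_j>0\}$\;
 Record a set $S\subseteq J$ that maximizes $v(S)$ within a factor $1-\eta$, subject to $w_i^{\theta_i}(S)<B_i\theta_i-A_i$ and $z_i(S)\le\hat D_i-B_i$ for all $i\in T$\;
}}
\Return the recorded set with the largest profit\;
\caption{{\sc Best Single Audience}}\label{alg:many}
\end{algorithm}

\begin{theorem}\label{thm:upper}
For every fixed $k\ge1$ and $\rho>2^k-1$, the flower PDP with $k$ Agents has a polynomial-time algorithm with ratio $\rho$.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:many} with a fixed rational $\eta$ such that $(1-\eta)^2\rho\ge2^k-1$. It solves polynomially many knapsack problems, each with at most $2k$ constraints. A set $S$ that satisfies the constraints of an iteration is $T$-feasible by Lemma~\ref{lem:basic}(b), and it has $D_i(S)\le\hat D_i$ for $i\in T$. So $\profit(S)\ge f_T(S)\ge v(S)$.

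Assume $\OPT>0$. By Lemma~\ref{lem:split}, some $T$ has $V_T\ge\OPT/(2^k-1)$. Let $S^*$ be a $T$-feasible set that attains $V_T$. Consider the iteration in which, for each $i\in T$, we have $\theta_i=\min_{j\in S^*}\phi_i(j)$, the state $h_i$ maximizes $z_{ij}$ over $S^*$, and $x_i$ satisfies~\eqref{eq:grid} for $S^*\setminus\{h_i\}$. By Lemma~\ref{lem:basic}(b), this iteration occurs and $S^*\cap J$ satisfies its constraints. By Lemma~\ref{lem:key} with $\gamma=\eta$, we have $v(S^*\cap J)\ge v(S^*)\ge(1-\eta)V_T$. The recorded set thus has profit at least $(1-\eta)^2V_T\ge\OPT/\rho$.\qed
\end{proof}

\subsection{The Ratio $2^k-1$ is NP-hard}

All our lower bounds use one gadget. A platform of low potential is a threat to the Designer if it absorbs the Agent's time and pays nothing. She can make the Agent reject it by offering other platforms that raise $u^*$. If she raises $u^*$ too far, the Agent also rejects the platforms that pay.

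\begin{definition}[Window Agent]\label{def:window}
Fix an integer $t\ge1$ and a rational $0<\zeta\le1/(8n)$. A \emph{window Agent} has $A=0$ and $B=1$, and each of its $n$ platforms is of one of three kinds:
\begin{itemize}
\item a \emph{counter} of positive integer size $b$, with $z_j=\zeta$ and $\phi(j)=t+b/\zeta$;
\item a \emph{prize}, with $z_j=\zeta$ and $\phi(j)=t+\frac12$;
\item a \emph{sink}, with $z_j=1$ and $\phi(j)=t-\frac12$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:window}
Let $\sigma$ be the total size of the counters offered to a window Agent. In every optimal response:
\begin{enumerate}
\item[(a)] if $\sigma\le t-1$, all offered platforms are adopted;
\item[(b)] if $\sigma=t$, the offered counters and prizes are adopted and the sinks are rejected;
\item[(c)] if $\sigma\ge t+1$, all prizes and sinks are rejected.
\end{enumerate}
The denominator $D$ lies in $[1,1+n\zeta]$ if no sink is adopted, and is at least $2$ otherwise.
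\end{lemma}
\begin{proof}
Proved in Appendix~\ref{appB}.
\end{proof}

\begin{theorem}\label{thm:lower}
For every fixed $k\ge1$, it is NP-hard to approximate the flower PDP with $k$ Agents within ratio $2^k-1$.
\end{theorem}
\begin{proof}
We reduce from Subset Sum: given positive integers $b_1,\dots,b_m$ and $t\le\sum_lb_l$, does some subset of the $b_l$ sum to $t$? Put
\[
N=2^k-1,\qquad M=k\sum_lb_l,\qquad n=N+km,\qquad\zeta=\frac1{8knNM}.
\]
All $k$ Agents are window Agents with these $t$ and $\zeta$. There are two families of platforms.
\begin{itemize}
\item For $i\in[k]$ and $l\in[m]$, the platform $(i,l)$ costs $b_l$. For Agent $i$ it is a counter of size $b_l$ with $a_{i,(i,l)}=2b_l$. For all other Agents it is a sink.
\item For nonempty $T\subseteq[k]$, the platform $P_T$ costs $(2|T|-1)M$ if $|T|\ge2$, and $M+t-1$ if $|T|=1$. For each $i\in T$ it is a prize with $a_{i,P_T}=2M$. For all other Agents it is a sink.
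\end{itemize}
A platform earns nothing from an Agent for whom it is a sink. We show that $\OPT>NM$ for a yes-instance and $\OPT\le M$ for a no-instance. An algorithm with ratio $N$ then finds profit above $M$ exactly on the yes-instances.

Suppose that $\sum_{l\in Y}b_l=t$. Offer every $P_T$, and every $(i,l)$ with $l\in Y$. Each Agent has $\sigma=t$, so it adopts its counters and prizes and no sinks. If all denominators were $1$, the revenue would be
\[
Q=2M\sum_T|T|+2kt\le4kNM.
\]
The total cost is $M\sum_T(2|T|-1)+k(t-1)+kt=Q-NM-k$. The true denominators are at most $1+n\zeta$, so the true revenue is at least $Q(1-n\zeta)$. The profit is therefore at least
\begin{equation}\label{eq:yes}
NM+k-4kNMn\zeta=NM+k-\tfrac12>NM.
\end{equation}

Suppose now that no subset sums to $t$, and let $S$ be any offer. The \emph{contribution} of a platform is its revenue from all Agents minus its cost. The platform $(i,l)$ contributes at most $b_l$. The platform $P_T$ contributes at most $M$, and at most $M-t+1$ if $|T|=1$. If no $P_T$ contributes a positive amount, then $\profit(S)\le k\sum_lb_l=M$.

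So let $P_T$ contribute a positive amount, and let $i\in T$. If Agent $i$ rejected $P_T$ or adopted a sink, the revenue of $P_T$ would be at most $2M(|T|-1)+M$, which does not exceed its cost. Thus Agent $i$ adopts $P_T$ and no sink. By Lemma~\ref{lem:window}(c) its counters have total size $\sigma_i\le t$, and so $\sigma_i\le t-1$. By Lemma~\ref{lem:window}(a) it adopts everything offered. We conclude that \emph{$S$ contains no sink of any Agent in $T$}.

In particular, every $P_{T'}\in S$ has $T'\supseteq T$. If $P_{T'}$ also contributes a positive amount, then $T\supseteq T'$ by symmetry, so $T'=T$. If $|T|\ge2$, every $(i,l)$ is a sink of some Agent in $T$, so none is offered and $\profit(S)\le M$. If $T=\{i\}$, the only counters offered are those of Agent $i$, and they contribute at most $\sigma_i\le t-1$. Then $\profit(S)\le(M-t+1)+(t-1)=M$.\qed
\end{proof}

Discretizing the $z_{ij}$ does not move the threshold, and the reduction also settles the case of an unbounded number of Agents.

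\begin{corollary}\label{cor:more}
Fix $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] For fixed $k\ge2$, ratio $(1-\eps)(2^k-1)$ is NP-hard even if all $z_{ij}$ are polynomially bounded multiples of a common unit.
\item[(b)] If $k$ is part of the input, the best set with at most one platform has ratio $n$. Ratio $(1-\eps)n$ is NP-hard, even for $k\le\log_2(n+1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Proved in Appendix~\ref{appB}.
\end{proof}

\section{The PDP in a Competitive Setting}\label{sec:competitive}

Now let several Designers offer platforms to one Agent, who adopts at most one platform per state. Each Designer earns from her own adopted platforms and pays for those she builds. The Agent's optimal response can still be computed in polynomial time~\cite[Theorem 7]{PVY}, and we fix any polynomial-time rule for ties.

\subsection{The Best Response Problem}

Consider a window Agent and positive integers $b_1,\dots,b_m$. The \emph{entrant} is a Designer who can build a prize $h$, with $a_h=4$ and $\cost_h=2$, and counters of sizes $b_1,\dots,b_m$, each with $a_j=0$ and $\cost_j=1/(m+1)$.

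\begin{lemma}\label{lem:entrant}
Suppose that a rival offers a sink $g$ and counters of total size $\sigma_0$, at states other than the entrant's. Every nonempty offer of the entrant under which $g$ is adopted has negative profit. The entrant can make a positive profit if and only if some subset of the $b_l$ sums to $t-\sigma_0$.
\end{lemma}
\begin{proof}
Only $h$ earns revenue. If both $g$ and $h$ are adopted, then $D>2$ and the revenue is less than $\cost_h$. This proves the first claim. A positive profit thus requires that $h$ be adopted and $g$ rejected, which by Lemma~\ref{lem:window} forces $\sigma=t$. Conversely, if the entrant offers $h$ and counters of total size $t-\sigma_0$, then $D\le9/8$, and her profit is at least $32/9-2-1>0$.\qed
\end{proof}

\begin{theorem}\label{thm:inapprox}
For a flower with one Agent, it is NP-hard to decide whether the Designer can make a positive profit, and hence to achieve any finite ratio, in each of the following settings:
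\begin{enumerate}
\item[(a)] one platform of a rival is already on the market;
\item[(b)] there is no rival, but one state has $y_j<0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Lemma~\ref{lem:entrant} with $\sigma_0=0$, applied to an instance of Subset Sum with $n=m+2$ and $\zeta=1/(8n)$. Part (b) is proved in Appendix~\ref{appC}.\qed
\end{proof}

A remark at the end of~\cite[Appendix A]{PVY} states that the FPTAS given there extends to negative $y_j$. Appendix~\ref{appC} shows that this would imply P${}={}$NP, even under the two assumptions made there. The reason is that with negative $y_j$ a subset of a feasible set need not be feasible.

\subsection{Pure Nash Equilibria}

In the \emph{PDP game} the Designers choose their offers simultaneously. A pure equilibrium need not exist~\cite[Appendix F]{PVY}. We use the problem {\sc Subset-Sum-Interval}, which is $\Sigma_2^p$-complete by~\cite{EW} (see also~\cite{Car}). Its input consists of positive integers $b_1,\dots,b_m$, $L$ and $r\le m$. It asks whether some integer $s$ with $L\le s<L+2^r$ is \emph{not} the sum of a subset of the $b_l$.

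\begin{theorem}\label{thm:nash}
Deciding whether a flower PDP game has a pure Nash equilibrium is $\Sigma_2^p$-complete. This holds even for two Designers and one Agent, with all $y_j$ and all costs positive.
\end{theorem}
\begin{proof}
Profits can be computed in polynomial time, and the question is whether there exists a profile from which all deviations are unprofitable. So the problem is in $\Sigma_2^p$.

Take an instance of {\sc Subset-Sum-Interval}. We may assume $L>r$. Otherwise append the number $H=r+\sum_lb_l$ to the list and replace $L$ by $L+H$; for $s\ge1$, the new list represents $s+H$ exactly when the old one represents $s$. Use a window Agent with
\[
t=L+r+2^r-1,\qquad n=m+2r+2,\qquad\zeta=1/(8n).
\]
Designer 2 is the entrant. Designer 1 can build a sink $g$, with $a_g=4$ and $\cost_g=1$, and $2r$ counters. Of these, $r$ have size $1$, and the others have sizes $1+2^0,\dots,1+2^{r-1}$. Each has $a_j=3\zeta$ and costs $\kappa=2\zeta/(2+r\zeta)^2$. Their total size is $2r+2^r-1\le t-1$.

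The rules of the game also let each Designer build at the other's states. We give such platforms any positive $y_j$, no revenue, and cost $5$. A Designer's revenue never exceeds $4+6r\zeta<5$, so every strategy that uses one of them is strictly dominated by $\emptyset$. These strategies can be ignored.

We first find the best responses of Designer 1 to $\emptyset$. Without $g$ she earns at most $6r\zeta\le3/8$, whatever Designer 2 does. If she offers $g$ and $\ell$ counters against $\emptyset$, all are adopted, and her profit is
\[
F(\ell)=\frac{4+3\zeta\ell}{2+\zeta\ell}-1-\kappa\ell=2-\frac2{2+\zeta\ell}-\kappa\ell.
\]
This function is strictly concave, $F'(r)=0$, and $F(0)=1$. So her best responses to $\emptyset$ are exactly the sets consisting of $g$ and $r$ counters.

Next we show that every pure equilibrium $(S_1,S_2)$ has $S_2=\emptyset$. Let $\sigma$ be the total size of all offered counters.

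Suppose that $g\notin S_1$. If Designer 2 withdraws her counters, then $\sigma\le t-1$, and $h$ is adopted if offered. Her revenue does not fall: if $h$ was adopted before, then by Lemma~\ref{lem:window} all offered counters were too, and $D$ was at least as large. Since counters have positive cost, $S_2\subseteq\{h\}$. But then Designer 1 gains by switching to $\{g\}$, which yields at least $4/(2+\zeta)-1>3/8$. Hence $g\in S_1$.

If $\sigma>t$, then Designer 2 pays for a counter and earns nothing, so she prefers $\emptyset$. If $\sigma=t$, then $g$ is rejected, and Designer 1 can save its cost without changing the adopted set. So $\sigma\le t-1$ and $g$ is adopted. By Lemma~\ref{lem:entrant}, $S_2=\emptyset$.

It follows that an equilibrium exists if and only if Designer 1 can choose $r$ counters so that, when she offers them together with $g$, the entrant cannot make a positive profit. The total size $\sigma_0$ of $r$ counters takes exactly the values $r,r+1,\dots,r+2^r-1$. So $t-\sigma_0$ takes exactly the integer values in $[L,L+2^r)$. By Lemma~\ref{lem:entrant}, an equilibrium exists if and only if one of these values is not a subset sum.\qed
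\end{proof}

\section{Discussion and Future Work}

Our algorithms use only the formulas~\eqref{eq:normal}, so they apply beyond flowers. Take any irreducible chain in which a platform raises the self-loop probability of its state from $q_j$ to $q_j+y_j<1$ and scales the other transitions from that state proportionally. Let $\nu$ be the stationary distribution of the chain observed only when it changes state. This distribution is unaffected by adoption, and the time spent at $j$ is proportional to $\nu_j/(1-q_j)$ without the platform and to $\nu_j/(1-q_j-y_j)$ with it. So~\eqref{eq:normal} holds with $p_j=\nu_j$ and $B=\sum_j\lambda_j$, and Theorems~\ref{thm:fptas} and~\ref{thm:upper} carry over.

Two questions remain. For $k\ge2$, we do not know whether the ratio $2^k-1+\eps$ can be reached in time polynomial in $1/\eps$ as well as in the input size. Also, our lower bounds rely on Agents who react to very small differences in utility. Some such feature is unavoidable for fixed $k$, given the exact algorithms of~\cite{PVY} for fully discretized inputs. It would be interesting to know how the threshold changes for Agents who respond only approximately optimally.

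\appendix

\section{Proofs for Section~\ref{sec:agent}}\label{appA}

\subsection{Proof of Lemma~\ref{lem:threshold}}
For every $R$ and $\theta$,
\[
D(R)\bigl(u(R)-\theta\bigr)=A-B\theta+\sum_{j\in R}z_j(\phi(j)-\theta).
\]
The maximum of the right side over $R\subseteq S$ is $G(S,\theta)$. It is attained exactly by the sets that contain all positive terms and no negative term. Since $D(R)>0$, the maximum of the left side has the sign of $u^*(S)-\theta$. For $\theta=u^*(S)$ this maximum is $0$, and it is attained exactly by the optimal responses.\qed

\subsection{Proof of Lemma~\ref{lem:basic}}
(a) We have $\phi(j)>u^*(S)\ge u^*(S')$.

(b) For $S\subseteq J^\theta$ we have $G(S,\theta)=w^\theta(S)-(B\theta-A)$. By Lemma~\ref{lem:threshold}, the load condition is therefore equivalent to $u^*(S)<\theta$. This inequality implies that $S$ is feasible. For $\theta=\min_{j\in S}\phi(j)$ it is equivalent to feasibility.

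(c) If $j\in\Agent_i(S)$, then Agent $i$ adopts $j$ when it is offered alone, by (a), and $D_i(\{j\})\le D_i(\Agent_i(S))$. So each platform earns from each Agent at least as much alone as it does in $S$.\qed

\subsection{Proof of Lemma~\ref{lem:realize}}
Set $p_j=1/n$, $q_j=1/2$, $\cL{j}=0$, and
\[
y_j=\frac12-\frac1{2+3nz_j},\qquad\cP{j}=\frac{3z_j\phi(j)}{2/n+3z_j},\qquad d_j=\frac{3a_j}{2/n+3z_j}.
\]
Then $0<y_j<1/2$, $\lambda_j=2/n$, and $p_j/(1-q_j-y_j)=2/n+3z_j$. This flower has $A=0$, $B=3$, the prescribed potentials, and $3z_j$ and $3a_j$ in place of $z_j$ and $a_j$. The factor $3$ cancels in both ratios of~\eqref{eq:normal}.\qed

\section{Proofs for Section~\ref{sec:many}}\label{appB}

\subsection{Proof of Lemma~\ref{lem:window}}
Let the offer $S$ contain $n_1$ counters and $n_2$ prizes. Every counter has potential above $t+\frac12$. Hence
\[
G\bigl(S,t+\tfrac12\bigr)=\sigma-t-\tfrac12-\tfrac12n_1\zeta,\qquad
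G\bigl(S,t-\tfrac12\bigr)=\sigma-t+\tfrac12+\bigl(\tfrac12n_1+n_2\bigr)\zeta.
\]
The terms involving $\zeta$ are at most $1/8$ in absolute value, and $\sigma-t$ is an integer. By Lemma~\ref{lem:threshold}, we get $u^*(S)<t-\frac12$ if $\sigma\le t-1$, and $t-\frac12<u^*(S)<t+\frac12$ if $\sigma=t$, and $u^*(S)>t+\frac12$ if $\sigma\ge t+1$. The same lemma now gives (a), (b) and (c). The bounds on $D$ follow from the values of the $z_j$.\qed

\subsection{Proof of Corollary~\ref{cor:more}}
(a) In the proof of Theorem~\ref{thm:lower}, take $\zeta=1/\lceil8kn/\eps\rceil$. All $z_{ij}$ are then polynomially bounded multiples of $\zeta$. The argument for no-instances is unchanged. For yes-instances, the left side of~\eqref{eq:yes} exceeds $(1-\eps)NM$.

(b) The upper bound follows from Lemma~\ref{lem:basic}(c). For the lower bound, use the reduction of Theorem~\ref{thm:lower} with the least $k$ such that $km\le\eps(2^k-1)$. Then $N=2^k-1$ is polynomial in $m$, and so is the size of the instance. Moreover $N\le n\le(1+\eps)N$, so $(1-\eps)n\le N$ and $k\le\log_2(n+1)$.\qed

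\section{Proofs for Section~\ref{sec:competitive}}\label{appC}

\subsection{Proof of Theorem~\ref{thm:inapprox}(b)}
Take the flower that realizes the instance of part (a), and exchange the two modes of state $g$. Its self-loop probability and reward without a platform are now $q_g+y_g$ and $\cP{g}$. The Designer may build a platform $\bar g$ that changes them to $q_g$ and $\cL{g}$. This platform has negative $y$, earns nothing, and costs $1/(m+1)$. We keep the normalization of part (a) for $D$.

If $\bar g$ is not built, the Agent's chain is that of part (a) with the sink adopted. Then $D\ge2$, the revenue is at most $\cost_h$, and the profit is not positive. If $\bar g$ is built, the Agent faces the same decision problem as in part (a), so a positive profit requires counters of total size $t$. If such counters exist, then offering them with $h$ and $\bar g$ yields at least $32/9-2-1>0$, because the counters and $\bar g$ together cost at most $1$.\qed

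\subsection{Negative $y_j$ under the Assumptions of~\cite{PVY}}
In the instance just constructed, the $|z_j|$ are polynomially bounded multiples of a common unit, since $\zeta=1/(8n)$. Lower $\cost_h$ from $2$ to $1$. Offering $h$ alone now yields $4/(2+\zeta)-1>1/2$, and every cost is at most $1$. So the costs are within a factor of two of the best profit from a single platform, and both assumptions of~\cite[Theorem 3]{PVY} hold. The optimum is at least $32/9-2=14/9$ for a yes-instance of Subset Sum. For a no-instance the revenue is at most $2$, and it is zero unless $h$ is built, so the optimum is at most $1$. Hence there is no FPTAS for such instances unless P${}={}$NP.

\end{document}
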